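\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\allowdisplaybreaks

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\G}{\Gamma}
\newcommand{\fol}{\mathsf{x}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cp}{c_{\rm p}}
\newcommand{\csh}{c_{\rm s}}
\newcommand{\In}{{\rm in}}
\newcommand{\Out}{{\rm out}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
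\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{assumption}[proposition]{Assumption}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Acoustic determination of an elastic solid immersed in a fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of an inhomogeneous isotropic elastic solid from acoustic measurements in a surrounding inviscid fluid. The fluid has access to only one of the nine entries of the Neumann-to-Dirichlet map of the solid. We show that this entry determines both Lam\'e parameters and the density near any boundary point which is strictly convex for the p speed. We then prove that the measurements determine the shape of the solid and its three coefficients everywhere, if the p metric is simple and admits a strictly convex function. No geometric condition is placed on the shear speed, and no shear wave needs to be observed. In particular, surface data determine such a solid inner core beneath a known mantle and liquid outer core.
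\end{abstract}

\maketitle

\section{Introduction}

A solid surrounded by a liquid can be probed only through the liquid. This is the situation of the Earth's inner core, of an object examined by sonar or immersion ultrasound and, locally, of the sea floor in a marine survey. An inviscid fluid exerts no tangential force and does not feel tangential motion. Hence it sees a single entry of the $3\times3$ Neumann-to-Dirichlet map of the solid, the one which takes normal traction to normal displacement. The question addressed in this paper is whether that scalar operator determines the variable Lam\'e parameters $\lambda,\mu$ and the density $\rho$.

We answer it affirmatively for smooth positive coefficients, under conditions on the pressure speed $\cp$ alone. Theorem~\ref{thm:local} shows that all three coefficients are determined near a boundary point which is strictly convex for the metric $g=\cp^{-2}dx^2$, by data near that point over an arbitrarily short time. Theorem~\ref{thm:global} shows that sources and receivers in any open subset of a known fluid determine the shape of the solid and $\lambda,\mu,\rho$ everywhere, if $g$ is simple and admits a strictly convex function. This is required of only one of the two solids being compared. A second form of the theorem allows conjugate points. Corollary~\ref{cor:earth} treats an inner core observed from the surface of a planet.

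With vector valued boundary data the problem is well understood. Rachele recovered the boundary jets, the two speeds and, away from $\cp=2\csh$, the density, under simplicity and curvature assumptions \cite{R1,R2,R3}. Results under convex foliation conditions were obtained in \cite{SUV18,B}, and across solid-solid interfaces in \cite{SUV21,CHKU,BHKU}. Zhai \cite{Z} removed the condition $\cp\ne2\csh$ by using shear waves of all polarizations. Recently, uniqueness without geometric assumptions was established for the static problem in \cite{OAI,DD}, and for the time-harmonic and dynamic ones in \cite{DDDZ}. These theorems need the full displacement-to-traction map, which cannot be obtained from the fluid by unique continuation. For example, the toroidal oscillations of a radial ball leave the fluid at rest. For acoustic data, the uniqueness results known to us concern homogeneous solids, and mainly their shape \cite{NSST,MS}. We know of no earlier uniqueness theorem for variable Lam\'e parameters from such data.

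Our starting point is the work of Eptaminitakis and Stefanov \cite{ES}. They solve the slip transmission conditions at the level of symbols, find which waves on one side of the interface can be launched and detected from the other, and so reduce an inverse problem to one about rays. They apply this to a fluid enclosed by a solid, and they observe that the control does not work in the opposite direction, since horizontally polarized shear waves are totally reflected. This is a serious obstacle for our problem, because a shear wave launched from the fluid may return to the interface with that polarization.

We therefore do not use shear waves. The symbols in \cite{ES} show that every transversal p wave can be launched by a normal force and read, to all orders, from the normal displacement. The main step, Theorem~\ref{thm:p}, is that \emph{transmitted p waves alone determine all three coefficients}. The reason can be seen in the classical Born formula for p-to-p scattering through an angle $\theta$ \cite{WA}. Up to a factor, it reads
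\[
\dot\lambda+2\dot\mu\cos^2\theta-\cp^2\dot\rho\cos\theta
=(\dot\lambda+2\dot\mu-\cp^2\dot\rho)+(\cp^2\dot\rho-4\dot\mu)(1-\cos\theta)+2\dot\mu(1-\cos\theta)^2 .
\]
The three coefficients on the right are independent. The first governs travel times. The second appears one order below the principal amplitude, and it is the source of the degeneracy at $\cp=2\csh$ in \cite{R3,B}. The third appears three orders below the principal amplitude.

In the nonlinear problem we obtain a coupled system of weighted ray transforms of derivatives of the unknowns. We estimate it with exponential weights, by the method of Uhlmann and Vasy \cite{UV} in the semiclassical form of \cite{V}. We then apply a Carleman estimate for $\Delta^2$ of the type going back to Protter \cite{P}. The system contains error terms of the same differential order as its main term. They can be absorbed because their weights vanish to second order at the base point of the ray.

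We do not remove the geometric assumptions, and we do not treat data at a single frequency. The medium surrounding the solid is taken to be known.

Section~\ref{sec:setup} describes the model and the geometric conditions. In Section~\ref{sec:interface} we recover the interface, the scalar boundary map and the boundary jets. Section~\ref{sec:arrival} isolates the direct p arrival, and Section~\ref{sec:p} shows that p waves determine the medium. The main theorems are proved in Section~\ref{sec:IP}. Two weighted estimates are deferred to Appendix~\ref{app}.

\section{The setup and main model}\label{sec:setup}

Let $M$ be either $\R^3$ or a bounded domain in $\R^3$ with smooth connected boundary. The bulk modulus $\lambda_{\rm f}$ and the density $\rho_{\rm f}$ of the fluid are given smooth positive functions on $\overline M$, constant outside a compact set if $M=\R^3$. A \emph{solid} consists of a domain $\Omega\Subset M$ with smooth connected boundary $\G$, and of positive functions $\lambda,\mu,\rho\in C^\infty(\overline\Omega)$. The fluid fills the connected set $M\setminus\overline\Omega$. With $\nu$ the outer unit normal and $\varepsilon(u)$ the symmetrized gradient, put
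\[
\sigma(u)=\lambda(\Div u)I+2\mu\varepsilon(u),\qquad Eu=\Div\sigma(u),\qquad Nu=\sigma(u)\nu .
\]
As in \cite[Section 4.1]{ES}, we describe the fluid by a potential $\psi$, whose time derivative is the pressure. The system is
\begin{subequations}\label{sys}
\begin{align}
\rho\,\p_t^2u-Eu&=0&&\text{in }\R\times\Omega,\\
\lambda_{\rm f}^{-1}\p_t^2\psi-\Div(\rho_{\rm f}^{-1}\nabla\psi)&=F&&\text{in }\R\times(M\setminus\overline\Omega),\\
\nu\cdot\p_tu=-\rho_{\rm f}^{-1}\p_\nu\psi,\qquad Nu&=-\p_t\psi\,\nu&&\text{on }\R\times\G,\label{slip}\\
\p_\nu\psi&=0&&\text{on }\R\times\p M,\label{wall}
\end{align}
\end{subequations}
with $(u,\psi)=0$ for $t<0$. The conditions \eqref{slip} conserve the total energy, and there is a unique finite energy solution, which grows at most polynomially in $t$; compare \cite[Section 3]{ES}. Given an open ball $\cO$ in the fluid, the \emph{acoustic response} is
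\[
\cA F=\psi|_{\R_+\times\cO},\qquad F\in C_c^\infty(\R_+\times\cO).
\]

We also consider the solid by itself, driven by a normal force:
\begin{equation}\label{trac}
\rho\,\p_t^2u=Eu\ \text{ in }\R\times\Omega,\qquad Nu=f\nu\ \text{ on }\R\times\G,\qquad u=0\ \text{ for }t\ll0 .
\end{equation}
The \emph{normal map} is the scalar operator $\cN f=\nu\cdot u|_{\R\times\G}$.

The wave speeds are $\cp=\sqrt{(\lambda+2\mu)/\rho}$ and $\csh=\sqrt{\mu/\rho}$, so that $\cp^2>2\csh^2$. Let $g=\cp^{-2}dx^2$ and let $d$ be the $g$-distance within $\overline\Omega$. We use two standard properties of the traction problem with general body and surface forces vanishing in the past. First, smooth forces give solutions which are smooth up to $\G$; see \cite[Appendix A]{ES}. Second, if the forces are supported in a cone $\{t\ge t_1+d(x_1,x)\}$, then so is the solution, by the local energy inequality.

\begin{assumption}\label{as}
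The boundary $\G$ is strictly convex for $g$, and there is a smooth function on $\overline\Omega$ whose $g$-Hessian is positive definite.
\end{assumption}

A \emph{chord} is a unit speed $g$-geodesic $\gamma:[0,T]\to\overline\Omega$ which meets $\G$ exactly at its endpoints, and does so transversally. Its \emph{shear companion} $\gamma^{\rm s}$ is the unit speed geodesic of $\csh^{-2}dx^2$ which enters $\Omega$ at $\gamma(0)$ with the same tangential momentum.

\begin{definition}\label{def:unmasked}
A chord is \emph{unmasked} if there is $t_1>0$ with
\[
\gamma^{\rm s}((0,t_1])\subset\Omega\qquad\text{and}\qquad t_1+d(\gamma^{\rm s}(t_1),\gamma(T))>T .
\]
\end{definition}

Every length minimizing chord is unmasked, whatever the shear speed is. Indeed, $\csh<\cp$ gives $t_1>d(\gamma(0),\gamma^{\rm s}(t_1))$, and the triangle inequality applies. A chord is also unmasked if its shear companion stays in $\Omega$ for longer than it does.

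When two solids are compared, their objects carry the indices $j=1,2$.

\section{Reduction to the interface}\label{sec:interface}

\subsection{The shape and the normal map}

For $s>0$, let $\cN(s)f=\nu\cdot u|_\G$, where $s^2\rho u=Eu$ and $Nu=f\nu$. This is the Laplace transform of $\cN$. It is symmetric and nonnegative, and by elliptic regularity it maps $H^r(\G)$ to $H^{r+1}(\G)$ for $r\ge-1/2$. After a Laplace transform, \eqref{slip} becomes
\begin{equation}\label{robin}
\rho_{\rm f}^{-1}\p_\nu\psi=s^2\cN(s)\psi\quad\text{on }\G .
\end{equation}
Thus the transformed potential is governed by the coercive form
\begin{equation}\label{form}
\int_{M\setminus\overline\Omega}\big(\rho_{\rm f}^{-1}|\nabla\psi|^2+s^2\lambda_{\rm f}^{-1}|\psi|^2\big)dx+s^2\langle\cN(s)\psi,\psi\rangle_\G,\qquad\psi\in H^1(M\setminus\overline\Omega).
\end{equation}
The next proof uses Isakov's method of singular solutions \cite{I}.

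\begin{proposition}\label{prop:shape}
Let the closures of two solids be disjoint from $\cO$. If $\cA_1=\cA_2$, then $\Omega_1=\Omega_2$ and $\cN_1=\cN_2$.
\end{proposition}

\begin{proof}
Fix $s>0$ and let $\cG_j(x,y)$ be the symmetric Green function of \eqref{form}. Let $M_*$ be the component of $M\setminus(\overline\Omega_1\cup\overline\Omega_2)$ containing $\cO$. We have $\cG_1=\cG_2$ on $\cO\times\cO$, hence on $M_*\times M_*$ by unique continuation in each variable.

If $\p M_*\cap M\subset\overline\Omega_1\cap\overline\Omega_2$, then $M_*$ is open and closed in both connected sets $M\setminus\overline\Omega_j$, so $\Omega_1=\Omega_2$. Otherwise, after relabeling, there is $x_0\in\p M_*\cap\G_1$ outside $\overline\Omega_2$. Near $x_0$, the exterior of $\Omega_1$ lies in $M_*$. Put $y=x_0+\epsilon\nu(x_0)$.

For $\phi\in H^{1/2}(\G_1)$, the function $w(y)=\int_{\G_1}\cG_1(x,y)\phi(x)\,dA(x)$ solves the homogeneous fluid equation with boundary source $\phi$ in \eqref{robin}. Coercivity and regularity for the Neumann problem give $\|w\|_{L^\infty}\le C\|w\|_{H^2}\le C\|\phi\|_{H^{1/2}}$. So $\cG_1(\cdot,y)$ is bounded in $H^{-1/2}(\G_1)$ as $\epsilon\to0$. By \eqref{robin}, $\p_\nu\cG_1(\cdot,y)$ is bounded in $H^{1/2}(\G_1)$. On the other hand, near $x_0$,
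\[
\nabla_x\cG_2(x,y)=-\rho_{\rm f}(y)\frac{x-y}{4\pi|x-y|^3}+O(|x-y|^{-1}).
\]
Hence the $L^2$ norm of $\p_\nu\cG_2(\cdot,y)$ over $\G_1\cap\{|x-x_0|<\epsilon\}$ is at least $c/\epsilon$. This is a contradiction.

Therefore $\Omega_1=\Omega_2$, and the Green functions agree in the whole fluid. So do the forms \eqref{form}. This gives $\cN_1(s)=\cN_2(s)$ for all $s>0$, and so $\cN_1=\cN_2$.
\end{proof}

\subsection{Boundary determination}

From now on the two solids occupy the same domain. We say that $\cN_1=\cN_2$ \emph{near} $x_0\in\G$ if there are $T_0>0$ and a neighborhood $\G_0\subset\G$ of $x_0$ such that $\cN_1f=\cN_2f$ on $(0,T_0)\times\G_0$ for all $f\in C_c^\infty((0,T_0)\times\G_0)$. For vector data, the analog of the next result is in \cite{R1,HNZ}. We follow \cite{HNZ} in working with a large Laplace parameter.

\begin{proposition}\label{prop:jets}
If $\cN_1=\cN_2$ near $x_0$, then the two triples of coefficients agree to infinite order on $\G_0$.
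\end{proposition}

\begin{proof}
Use boundary normal coordinates $(y,z)$ near a point of $\G_0$, with $z>0$ in $\Omega$. Let $f_h=\chi(y)e^{iy\cdot\eta/h}$ with $\chi$ a real cutoff. Apply the hypothesis to $\vartheta(t/h)f_h$, where $0\le\vartheta\in C_c^\infty((0,1))$ and $\vartheta\ne0$. The responses agree on $\G_0$ for $t<T_0$ and grow polynomially in $t$ and $1/h$. Therefore
\begin{equation}\label{small}
\big\langle(\cN_2(1/h)-\cN_1(1/h))f_h,f_h\big\rangle=O(h^\infty).
\end{equation}
The solution $u_j$ defining $\cN_j(1/h)f_h$ has a boundary layer expansion
\[
u_j\sim he^{iy\cdot\eta/h}\sum_{l\ge0}h^lU_{j,l}(y,z/h).
\]
The profiles decay exponentially. They are found successively from the coercive half-line problem with coefficients frozen at $(y,0)$, and Korn's inequality bounds the remainder in $H^1$.

Let $\kappa=|\eta|^2$, measured in the boundary metric, and set $\alpha=(\kappa+\cp^{-2})^{1/2}$, $\beta=(\kappa+\csh^{-2})^{1/2}$. The decaying solutions of the frozen problem with zero tangential traction are the multiples of $U=(i\eta\,a(z),b(z))$, where
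\[
a=(\beta^2+\kappa)e^{-\alpha z}-2\alpha\beta e^{-\beta z},\qquad
b=-\alpha(\beta^2+\kappa)e^{-\alpha z}+2\alpha\kappa e^{-\beta z}.
\]
The normal traction of $U$ is $\mu((\beta^2+\kappa)^2-4\alpha\beta\kappa)>0$ and its normal displacement is $\alpha\csh^{-2}$. Their ratio is
\begin{equation}\label{ratio}
\rho\big[(1+2\csh^2\kappa)^2/\alpha-4\csh^4\kappa\beta\big].
\end{equation}
Since $\chi$ is arbitrary, the leading term of \eqref{small} shows that \eqref{ratio} is the same for both solids, for all $y$ and all $\kappa\ge0$. Continue it analytically to negative $\kappa$. It first becomes singular at $\kappa=-\cp^{-2}$, which determines $\cp$. Its value $\rho\cp$ at $\kappa=0$ determines $\rho$. The coefficient $\rho(1-2\csh^2/\cp^2)^2$ of the singularity determines $\csh$, because $\cp^2>2\csh^2$.

Suppose now that the normal derivatives of order less than $k$ agree, where $k\ge1$. Let $\dot\lambda=\p_z^k(\lambda_1-\lambda_2)|_{z=0}$, and define $\dot\mu,\dot\rho$ likewise. By Green's formula, the left side of \eqref{small} is
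\[
\int_\Omega\Big[(\lambda_1-\lambda_2)\Div u_1\Div\bar u_2+2(\mu_1-\mu_2)\varepsilon(u_1):\varepsilon(\bar u_2)+h^{-2}(\rho_1-\rho_2)u_1\cdot\bar u_2\Big]dx .
\]
Its term of order $h^{k+1}$ must vanish. So for all $y$ and all $\kappa\ge0$,
\begin{multline}\label{moment}
\int_0^\infty z^k\Big[\dot\lambda(b'-\kappa a)^2+\dot\mu\big(2\kappa^2a^2+2b'^2+\kappa(a'+b)^2\big)\\
+\dot\rho(\kappa a^2+b^2)\Big]dz=0 .
\end{multline}
At $\kappa=0$ this gives $\dot\lambda+2\dot\mu+\cp^2\dot\rho=0$.

The integral is a combination of $(2\alpha)^{-k-1}$, $(\alpha+\beta)^{-k-1}$ and $(2\beta)^{-k-1}$, with coefficients polynomial in $\alpha,\beta,\kappa$. Apart from the factor $k!$, the first and last coefficients are
\begin{gather*}
(\beta^2+\kappa)^2\big[\dot\lambda(\alpha^2-\kappa)^2+2\dot\mu(\alpha^2+\kappa)^2+\dot\rho(\alpha^2+\kappa)\big],\\
4\alpha^2\big[\dot\mu\big(4\kappa^2\beta^2+\kappa(\beta^2+\kappa)^2\big)+\dot\rho\,\kappa(\beta^2+\kappa)\big].
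\end{gather*}
Continue \eqref{moment} to $\operatorname{Im}\kappa\ge0$, where $\alpha+\beta\ne0$. The first coefficient must vanish at $\alpha=0$, and the last one at $\beta=0$. This gives $\dot\lambda+2\dot\mu=\cp^2\dot\rho$ and $\dot\mu=\csh^2\dot\rho$. The three relations force $\dot\lambda=\dot\mu=\dot\rho=0$.
\end{proof}

\section{The direct p arrival}\label{sec:arrival}

Extend $\lambda,\mu,\rho$ to smooth positive functions on $\R^3$, constant outside a compact set. If two solids agree to infinite order on a part of $\G$, we choose extensions which agree outside $\Omega$ near that part.

For a unit speed $g$-geodesic $\gamma$ with momentum $\xi(t)$, put
\[
\Lambda_\gamma=\{(t,\gamma(t),-r,r\xi(t)):r>0\}.
\]
A \emph{p wave along $\gamma$} is a distribution $u$, defined for $t$ in an interval and $x\in\R^3$, with $(\rho\p_t^2-E)u\in C^\infty$ and $\WF(u)=\Lambda_\gamma$. The elastic system is of real principal type \cite{D,SUV21}. So a p wave can be continued along all of $\gamma$, and a solution modulo $C^\infty$ which is microlocally smooth at one point of $\Lambda_\gamma$ is so along $\Lambda_\gamma$.

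We recall the geometric optics construction at $\G$ from \cite{SUV21} and \cite[Section 4.2]{ES}. It applies near a covector of $T^*(\R\times\G)$ in the hyperbolic region $\tau^2>\cp^2|\xi'|^2$. Outgoing waves enter $\Omega$ as $t$ increases, and incoming ones leave it. Each kind is parametrized, modulo $C^\infty$, by boundary potentials $q=(q_1^{\rm s},q_2^{\rm s},q^{\rm p})$, where $q^{\rm p}$ generates the p part. The Cauchy data are $u=U_{\Out/\In}q$ and $iNu=\cM_{\Out/\In}q$. Here $U_{\Out/\In}$ and $\cM_{\Out/\In}$ are pseudodifferential operators, whose full symbols are computed recursively from the Taylor series of the coefficients on $\G$.

In an orthonormal frame with $\nu=-e_3$ and $\xi'=(\xi_1,0)$, the principal symbols of $\nu\cdot U_\Out$ and $\cM_\Out$ are
\begin{equation}\label{symbols}
\begin{pmatrix}0&-\xi_1&-\xi_3^{\rm p}\end{pmatrix},\qquad
\begin{pmatrix}0&-D&2\mu\xi_1\xi_3^{\rm p}\\ \mu(\xi_3^{\rm s})^2&0&0\\0&2\mu\xi_1\xi_3^{\rm s}&D\end{pmatrix},
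\end{equation}
where $\xi_3^{\bullet}=(c_\bullet^{-2}\tau^2-\xi_1^2)^{1/2}$ and $D=\rho\tau^2-2\mu\xi_1^2$. For incoming waves the signs of $\xi_3^{\rm p}$ and $\xi_3^{\rm s}$ are reversed. In the hyperbolic region,
\[
D>0,\qquad R:=D^2+4\mu^2\xi_1^2\xi_3^{\rm p}\xi_3^{\rm s}>0,
\]
so $\cM_\Out$ is elliptic. Define scalar operators by
\[
Af=\big(\cM_\Out^{-1}(if\nu)\big)^{\rm p},\qquad
Bq^{\rm p}=\nu\cdot\big(U_\In-U_\Out\cM_\Out^{-1}\cM_\In\big)(0,0,q^{\rm p})^T .
\]
Thus $Af$ is the p potential launched by the normal force $f$, and $Bq^{\rm p}$ is the normal displacement caused by an incoming p wave and its traction-free reflection. By \eqref{symbols}, the principal symbols of $A$ and $B$ are $-iD/R$ and $2\rho\tau^2\xi_3^{\rm p}D/R$. Both operators are elliptic.

Let $\gamma:[0,T]\to\overline\Omega$ be a chord from $x$ to $y$. Let $\zeta$ and $\zeta'$ be the rays in $T^*(\R\times\G)$ obtained by restricting $\Lambda_\gamma$ at $t=0$ and $t=T$. Fix $f\in C_c^k(\R\times\G)$, with $k$ large, supported near $(0,x)$ and with $\WF(f)=\zeta$. Let $u^{\rm p}$ be the p wave along $\gamma$ with outgoing potential $Af$. Let $q^{\rm p}_\In$ be its incoming potential at $(T,y)$, so that $\WF(q^{\rm p}_\In)=\zeta'$.

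\begin{lemma}\label{lem:arrival}
Suppose that $\gamma^{\rm s}((0,t_1])\subset\Omega$. For some $\epsilon>0$, the difference $\cN f-Bq_\In^{\rm p}$ is smooth in
\[
\cW=\{(t,x')\in\R\times\G:\ 0<t<T+\epsilon,\ \ t<t_1+d(\gamma^{\rm s}(t_1),x')\}.
\]
In particular, if $\gamma$ is unmasked, then $\cN f$ is singular at $(T,y)$.
\end{lemma}

\begin{proof}
Let $u^{\rm s}$ be the shear part of the outgoing wave with potentials $\cM_\Out^{-1}(if\nu)$. It is singular only along $\gamma^{\rm s}$. Let $u^{\rm r}$ be the outgoing wave at $(T,y)$ which cancels the traction of $u^{\rm p}$ there. Choose $\chi(t)$ equal to $1$ near $(-\infty,t_1]$, and vanishing from some time on before $\gamma^{\rm s}$ returns to $\G$.

After a cutoff in the past, $u^{\rm p}+u^{\rm r}+\chi u^{\rm s}$ solves \eqref{trac} for $t<T+\epsilon$, up to smooth errors and the body force $[\rho\p_t^2,\chi]u^{\rm s}$. That force is singular only at points $(t,\gamma^{\rm s}(t))$ with $t>t_1$. Since $\csh<\cp$, these lie in the interior of the cone $\{t\ge t_1+d(\gamma^{\rm s}(t_1),\cdot)\}$. So the force is the sum of a smooth one and one supported in the cone, and the correction which it requires is smooth in $\cW$. For $0<t<T+\epsilon$, the normal trace of the approximate solution is $Bq^{\rm p}_\In$ modulo $C^\infty$.
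\end{proof}

\begin{lemma}\label{lem:compare}
Let $\gamma_j:[0,T_j]\to\overline\Omega$ be chords of two solids with the same initial point and momentum, ending at $y_j$. Suppose that $\cN_1=\cN_2$, and that there are $t_1,t_2>0$ with
\begin{equation}\label{cross}
\gamma_j^{\rm s}((0,t_j])\subset\Omega,\qquad t_j+d_j(\gamma_j^{\rm s}(t_j),y_k)>T_k,\qquad j,k=1,2 .
\end{equation}
Then $T_1=T_2=:T$, the chords have the same final point and momentum, and $u_1^{\rm p}-u_2^{\rm p}$ is smooth for $t\in(-\epsilon,0)\cup(T,T+\epsilon)$, for some $\epsilon>0$. For short chords close to $x_0\in\G$, it is enough that $\cN_1=\cN_2$ near $x_0$.
\end{lemma}

\begin{proof}
By time invariance and approximation, the equality of the normal maps applies to our $f$. By Proposition~\ref{prop:jets}, the operators $U$, $\cM$, $A$ and $B$ of the two solids agree modulo smoothing ones.

Say $T_1\le T_2$. Then $(T_1,y_1)\in\cW_1\cap\cW_2$, so $B(q^{\rm p}_{\In,1}-q^{\rm p}_{\In,2})$ is smooth near that point. As $B$ is elliptic, $\zeta_1'=\zeta_2'$ and the incoming potentials agree modulo $C^\infty$. The outgoing potentials at the initial point agree as well. Hence $u_1^{\rm p}$ and $u_2^{\rm p}$ have the same Cauchy data, modulo $C^\infty$, at both ends.

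Near either end, let $w$ equal $u_1^{\rm p}-u_2^{\rm p}$ outside $\Omega$ and $0$ inside. The coefficients agree outside $\Omega$, so the wave front set of $(\rho_1\p_t^2-E_1)w$ lies in the conormal bundle of $\R\times\G$, which is not characteristic. Smoothness of $w$ therefore propagates from the interior part of the ray to the exterior part.
\end{proof}

\section{Recovery of the coefficients from p waves}\label{sec:p}

In this section there is no boundary. The media are defined on $\R^3$, and we write $c=\cp$.

\subsection{The scalar equation for p waves}

Let $L=-\rho^{-1/2}E\rho^{-1/2}$, $n=\xi/|\xi|$ and $\bc=(\lambda,\mu,\rho)$. We use Weyl symbols and their product $\#$; see \cite[Section 18.5]{H}. Call a classical symbol of order $m$ \emph{natural} if its term of degree $m-k$ is $i^k$ times a finite sum of expressions
\[
a(\bc(x),\xi)\,\p^{\beta_1}\bc^{\,i_1}\cdots\p^{\beta_l}\bc^{\,i_l},\qquad|\beta_j|\ge1,\quad|\beta_1|+\dots+|\beta_l|=k .
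\]
Here $\bc^{\,i}$ are the components of $\bc$, and each $a$ is real, smooth for $\xi\ne0$, and the same function for all media. Natural symbols are preserved by $\#$ and by adjoints. The symbol $\ell$ of $L$ is natural, with leading term
\[
\ell_2=|\xi|^2\big(c^2nn^T+\csh^2(I-nn^T)\big).
\]
The next lemma is Taylor's decoupling \cite{T}, with attention to the form of the lower order terms.

\begin{lemma}\label{lem:scalar}
There are a $3\times1$ operator $V$ with principal symbol $n$ and a scalar operator $P$, both with natural symbols, such that $LV=VP$, $V^*V=I$ and $P^*=P$ modulo smoothing operators. The symbol of $P$ has only terms of even degree:
\[
p\sim p_2+p_0+p_{-2}+\cdots,\qquad p_2=c^2|\xi|^2 .
\]
If $u$ is a p wave along $\gamma$, then $\phi=V^*\rho^{1/2}u$ satisfies $(\p_t^2+P)\phi\in C^\infty$ and $\WF(\phi)=\Lambda_\gamma$.
\end{lemma}

\begin{proof}
We first solve $\ell\#e=e\#p$ with $e_0=n$ and $n\cdot e_{-k}=0$ for $k\ge1$. The equation of degree $2-k$ prescribes $(\ell_2-p_2)e_{-k}-np_{2-k}$ in terms of earlier terms. On $n^\perp$ we have $\ell_2-p_2=(\csh^2-c^2)|\xi|^2\ne0$. So there is a unique solution, and it is natural.

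Let $b=e^*\#e$, and define $b^{\pm1/2}$ by the binomial series for $\#$. Replace $e$ by $e\#b^{-1/2}$ and $p$ by $b^{1/2}\#p\#b^{-1/2}$. Now $e^*\#e=1$, so $p=e^*\#\ell\#e$ is real. Since $p_{2-k}\in i^k\R$, the terms with $k$ odd vanish. Let $V$ and $P$ be properly supported quantizations of $e$ and $p$.

The equation for $\phi$ follows from $V^*L=PV^*$. Spatial operators act microlocally on $u$, because $\xi\neq0$ on $\Lambda_\gamma$. Finally, the pair $(\p_t^2+L,V^*)$ has injective principal symbol on $\Lambda_\gamma$, so $\phi$ is singular wherever $u$ is.
\end{proof}

Suppose that two media have the same speed $c$ in an open set. There, define
\begin{equation}\label{Y}
m=\mu_1-\mu_2,\qquad r=c^2(\rho_1-\rho_2)-4m,\qquad Y=(r,m).
\end{equation}
Since $\lambda_1-\lambda_2=c^2(\rho_1-\rho_2)-2m$, the difference $\bc_1-\bc_2$ is a smooth matrix times $Y$. Let $\cD^k$ be the space of sums $\sum_{|\beta|\le k}a_\beta(x,\xi)\cdot\p^\beta Y(x)$, with coefficients smooth for $\xi\ne0$. The coefficients may depend on both media. Let $X=\frac12H_{p_2}$ be the geodesic vector field.

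\begin{lemma}\label{lem:top}
In that open set,
\begin{align*}
\delta p_0:=p_0^{(1)}-p_0^{(2)}&\in-\frac{\Delta r}{2\rho_1}+X\cD^1+\cD^1,\\
\delta p_{-2}:=p_{-2}^{(1)}-p_{-2}^{(2)}&\in\frac{\Delta^2m}{2\rho_1|\xi|^2}+X\cD^3+\cD^3 .
\end{align*}
\end{lemma}

\begin{proof}
By naturality, $p_{2-k}$ is the sum of $\Theta_k(\bc,\xi,D_x)\bc$ and of terms with derivatives of order less than $k$. Here $D_x=-i\p_x$, and the row vector $\Theta_k(\bc,\xi,\eta)$ is a homogeneous polynomial of degree $k$ in $\eta$. By the mean value theorem,
\begin{equation}\label{mvt}
p_{2-k}^{(1)}-p_{2-k}^{(2)}\in\Theta_k(\bc_1,\xi,D_x)(\bc_1-\bc_2)+\cD^{k-1}.
\end{equation}

To find $\Theta_k$, linearize $\ell\#e=e\#p$ at a constant medium, in the direction $e^{ix\cdot\eta}\dot\bc$. Put $\xi_\pm=\xi\pm\eta/2$ and $n_\pm=n(\xi_\pm)$. After removing the factor $e^{ix\cdot\eta}$, we get an identity of formal power series in $\eta$:
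\[
\dot\ell\,n_-+\ell_2(\xi_+)\dot e=\dot e\,p_2(\xi_-)+n_+\dot p,\qquad\dot p=\sum_k\Theta_k(\bc,\xi,\eta)\dot\bc .
\]
Restrict it to $\xi\cdot\eta=0$, where $|\xi_\pm|^2=|\xi|^2+|\eta|^2/4=:\kappa$, and pair it with $n_+$. The terms with $\dot e$ cancel, and $\dot p=n_+\cdot\dot\ell\,n_-$. This is the matrix element of
\[
\dot L=-\rho^{-1}\dot E-(2\rho)^{-1}(\dot\rho L+L\dot\rho)
\]
between the plane waves $n_\pm e^{ix\cdot\xi_\pm}$. With $\cos\theta=n_+\cdot n_-$, it equals
\[
\dot p=\frac\kappa\rho\big(\dot\lambda+2\dot\mu\cos^2\theta-c^2\dot\rho\cos\theta\big).
\]
We have $\kappa(1-\cos\theta)=|\eta|^2/2$ and $\kappa\sin^2\theta=|\xi|^2|\eta|^2/\kappa$. So if $\dot\lambda=c^2\dot\rho-2\dot\mu$, then
\[
\dot p=\frac1{2\rho}\Big[(c^2\dot\rho-4\dot\mu)|\eta|^2+\dot\mu\frac{|\eta|^4}{|\xi|^2}\Big]+O(|\eta|^6)\qquad\text{for }\xi\cdot\eta=0 .
\]
For such $\dot\bc$, this determines $\Theta_2\dot\bc$ and $\Theta_4\dot\bc$ up to $\xi\cdot\eta$ times polynomials in $\eta$ of degrees $1$ and $3$, with smooth coefficients. Now $X-c^2\xi\cdot\p_x$ differentiates only in $\xi$. Hence the undetermined terms contribute elements of $X\cD^{k-1}+\cD^{k-1}$ to \eqref{mvt}. Moving the factor $c^2$ inside the derivatives costs an element of $\cD^{k-1}$, and the lemma follows.
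\end{proof}

\subsection{Two weighted estimates}\label{ssec:geom}

Let $\fol$ be a smooth function near a point $x_0$, such that
\begin{equation}\label{convex}
\fol(x_0)=0,\qquad d\fol(x_0)\ne0,\qquad\Hess_{g_1}\fol>0\ \text{ on }\ker d\fol(x_0).
\end{equation}
Fix $\epsilon_0>0$ so small that $z=\fol-\epsilon_0|x-x_0|^2$ also satisfies \eqref{convex}. Let $\cU$ be a small ball centered at $x_0$. Call a scalar or vector function \emph{admissible} if it is smooth on $\overline\cU$ and vanishes where $\fol\ge0$. On its support,
\begin{equation}\label{support}
z\le-\epsilon_0|x-x_0|^2 .
\end{equation}
For a large parameter $\omega$, set
\[
\|f\|_k=\sum_{|\beta|\le k}\|e^{\omega z}\p^\beta f\|_{L^2(\cU)} .
\]

Let $\Phi_t$ be the geodesic flow of $g_1$ on $T^*\R^3$, and let $\gamma_\zeta(t)$ be the base point of $\Phi_t\zeta$. Let $\cC$ be the circle of unit covectors at $x_0$ whose geodesics are tangent to $\{\fol=0\}$. Take $t_0>0$ small, and then a small neighborhood $\cV$ of $\cC$ in the unit cosphere bundle of $\R^3$. For $\zeta\in\cV$, the segment $\gamma_\zeta([-t_0,t_0])$ lies in $\cU$, and $\fol(\gamma_\zeta(t))>0$ for $t_0/2\le|t|\le t_0$. Given a smooth matrix weight $a$, define
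\[
I_af(\zeta)=\int_{-t_0}^{t_0}a(\zeta,t)f(\gamma_\zeta(t))\,dt,\qquad\zeta\in\cV .
\]
The following two lemmas are proved in Appendix~\ref{app}. All constants in them are independent of $\omega$.

\begin{lemma}\label{lem:ray}
If $t_0$ is small enough, there is $\delta>0$ with the following property. Let $f,f_1,\dots,f_J$ be admissible, and suppose that
\[
I_af=\sum_jI_{t^{k_j}a_j}f_j\quad\text{on }\cV,
\]
where the $k_j\ge0$ are integers and $a(\zeta,0)$ is invertible. Then, for large $\omega$,
\[
\|f\|_0\le C\sum_j\omega^{-k_j/2}\|f_j\|_0+Ce^{-\delta\omega}.
\]
\end{lemma}

\begin{lemma}\label{lem:ucp}
Let $Y$ be admissible. Suppose that for some $\delta>0$ and all large $\omega$,
\begin{equation}\label{key}
\|\Delta^2Y\|_0\le C\big(\omega^{-1}\|Y\|_4+\|Y\|_3\big)+Ce^{-\delta\omega}.
\end{equation}
Then $Y=0$ near $x_0$.
\end{lemma}

\subsection{Continuation across a convex surface}

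Call $\zeta\in\cV$ \emph{transparent} if there are p waves $u_1,u_2$ for the two media, defined for $t$ near $[-t_0,t_0]$, such that $u_1$ travels along $\gamma_\zeta$ and $u_1-u_2$ is smooth for $t$ near $\pm t_0$.

\begin{theorem}\label{thm:p}
Let $\fol$ satisfy \eqref{convex}, and let two media agree on $\{\fol\ge0\}$ near $x_0$. Suppose that for every small $t_0>0$ the transparent covectors are dense in some neighborhood of $\cC$. Then $(\lambda_1,\mu_1,\rho_1)=(\lambda_2,\mu_2,\rho_2)$ near $x_0$.
\end{theorem}

\begin{proof}
\emph{Step 1: the speed.} We use the pseudolinearization of \cite{SU}, as in \cite{SUV16}. Let $\tilde\Phi_t$ be the geodesic flow of $g_2$, and put $f=c_1^2-c_2^2$. If $\zeta$ is transparent, then $\tilde\Phi_{-t}\Phi_t\zeta$ takes the same value at $t=\pm t_0$. Integrating its derivative gives
\[
\int_{-t_0}^{t_0}\Big[d\tilde\Phi_{-t}\cdot\big(f\xi,\,-\tfrac12|\xi|^2\nabla f\big)\Big](\Phi_t\zeta)\,dt=0 .
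\]
By continuity this holds on all of $\cV$. Pair the first three components with the momentum of $\zeta$, and keep the last three. Since $d\tilde\Phi_0=I$, we obtain $I_a(f,\nabla f)=0$ with a $4\times4$ weight which is invertible at $t=0$. Lemma~\ref{lem:ray} gives $\|f\|_0\le Ce^{-\delta\omega}$, so $f=0$ where $z>-\delta$.

Shrink $\cU$, $t_0$ and $\cV$ so that $c_1=c_2$ in $\cU$. The function $Y$ in \eqref{Y} is then admissible. We will prove \eqref{key}.

\smallskip
\emph{Step 2: two integral identities.} Work in a thin conic tube around one of the segments $\{\Phi_t\zeta:|t|\le t_0\}$. Solve
\[
p^{(1)}\#w=w\#p^{(2)},\qquad w\sim1+w_{-1}+w_{-2}+\cdots,
\]
with $w=1$ on the initial part $t<-t_0/2$ of the tube, where $p^{(1)}=p^{(2)}$. This is a sequence of transport equations along $X$. By Lemma~\ref{lem:scalar}, the first three are
\begin{equation}\label{transport}
\begin{gathered}
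2iXw_{-1}=\delta p_0,\qquad2iXw_{-2}=\delta p_0\,w_{-1},\\
2iXw_{-3}=\delta p_0\,w_{-2}+\delta p_{-2}+Q(2iw_{-1}).
\end{gathered}
\end{equation}
Here $Q$ is a differential operator of order three in $(x,\xi)$, independent of the tube. It is a linear combination of the Poisson bracket with $p_0^{(1)}+p_0^{(2)}$ and the third order term of the Weyl commutator with $p_2$. Since $p_2$ is quadratic in $\xi$,
\begin{equation}\label{two}
\text{every term of $Q$ contains at most two derivatives in $x$.}
\end{equation}

We claim that every $w_{-k}$, $k\ge1$, also vanishes on the final part $t>t_0/2$ of the tube. If not, take the least $k$ for which this fails. By density, $w_{-k}\ne0$ at a point of the final part of some transparent segment. Let $\phi_j=V_j^*\rho_j^{1/2}u_j$ be the associated scalar waves, and let $W$ quantize $w$ near the segment. Natural symbols depend locally on the coefficients, so $\phi_1-\phi_2$ is smooth for $|t|>t_0/2$. The distribution $\phi_1-W\phi_2$ is annihilated by $\p_t^2+P_1$ modulo $C^\infty$. It is smooth on the initial part, hence along the whole segment. Thus $(W-I)\phi_2$ is smooth on the final part. But $W-I$ is elliptic of order $-k$ at a point of $\WF(\phi_2)$ there. This contradiction proves the claim.

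The first two equations in \eqref{transport} give $w_{-2}=w_{-1}^2/2$. Hence $\delta p_0\,w_{-2}=2iX(w_{-1}^3/6)$, which integrates to zero along each segment. By Lemma~\ref{lem:top} we can write
\begin{equation}\label{defF}
\delta p_0=F+Xb,\qquad b\in\cD^1,\qquad F\in-\frac{\Delta r}{2\rho_1}+\cD^1 .
\end{equation}
Then $2iw_{-1}=b+v$, where $v(\Phi_s\zeta)=\int_{-t_0}^sF(\Phi_t\zeta)\,dt$. By \eqref{two}, $Qb\in\cD^3$. Integrating the first and last equations in \eqref{transport}, we find that for some $F_3\in\cD^3$,
\begin{gather}
\int_{-t_0}^{t_0}F\circ\Phi_t\,dt=0,\label{id1}\\
\int_{-t_0}^{t_0}\Big(\frac{\Delta^2m}{2\rho_1|\xi|^2}+F_3+Qv\Big)\circ\Phi_t\,dt=0 .\label{id2}
\end{gather}
These identities hold in a full neighborhood of $\cV$ in $T^*\R^3$, because the tubes are conic and the integrands vanish near their ends.

\smallskip
\emph{Step 3: the first identity.} Parametrize $\cV$ by $(x,\xi/|\xi|)$, and apply to \eqref{id1} all derivatives in $x$ of order $k$. At $t=0$ we have $\p_x\gamma_\zeta(t)=I$. So we get a relation as in Lemma~\ref{lem:ray}, where $f$ is the vector of the $k$th derivatives of $\Delta r$. Its right side involves derivatives of $\Delta r$ of order less than $k$, and derivatives of $Y$ of order at most $k+1$. By induction,
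\begin{equation}\label{est1}
\|\Delta r\|_k\le C\|Y\|_{k+1}+Ce^{-\delta\omega},\qquad k=0,1,2,3 .
\end{equation}

\smallskip
\emph{Step 4: the second identity.} Define $Q_s$ by $Q_s(\varphi\circ\Phi_s)=(Q\varphi)\circ\Phi_s$. By Fubini's theorem,
\begin{align*}
\int_{-t_0}^{t_0}(Qv)\circ\Phi_s\,ds&=\int_{-t_0}^{t_0}\int_t^{t_0}Q_s(F\circ\Phi_t)\,ds\,dt\\
&=\int_{-t_0}^{t_0}\int_t^{0}Q_s(F\circ\Phi_t)\,ds\,dt .
\end{align*}
For the second equality, we applied the differential operator $\int_0^{t_0}Q_s\,ds$ to \eqref{id1} and subtracted the result. By the chain rule,
\[
Q_s(F\circ\Phi_t)(\zeta)=\sum_{|\alpha|+|\beta|\le3}e_{\alpha\beta}(\zeta,s,t)\,(\p_x^\alpha\p_\xi^\beta F)(\Phi_t\zeta),
\]
with smooth coefficients. At $s=t$ they are the coefficients of $Q$. Hence, by \eqref{two}, those with $|\alpha|=3$ vanish at $s=t$. For these, $\int_t^0e_{\alpha0}\,ds$ is $t^2$ times a smooth function.

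Now apply Lemma~\ref{lem:ray} to \eqref{id2}, with $f=\Delta^2m$. By \eqref{defF}, the terms with $|\alpha|\le2$ involve at most two derivatives of $\Delta r$ and three of $Y$. The terms with $|\alpha|=3$ involve one more derivative of each, but they carry the factor $t^2$. Therefore
\[
\|\Delta^2m\|_0\le C\big(\|\Delta r\|_2+\|Y\|_3\big)+C\omega^{-1}\big(\|\Delta r\|_3+\|Y\|_4\big)+Ce^{-\delta\omega}.
\]
Also $\|\Delta^2r\|_0\le\|\Delta r\|_2$. Together with \eqref{est1}, these two inequalities give \eqref{key}. Lemma~\ref{lem:ucp} completes the proof.
\end{proof}

\section{The inverse problem}\label{sec:IP}

We begin with the local result, which needs no global assumption on either solid.

\begin{theorem}\label{thm:local}
Let two solids occupy $\Omega$, and let $\G$ be strictly convex for $g_1$ at $x_0$. If $\cN_1=\cN_2$ near $x_0$, then $(\lambda_1,\mu_1,\rho_1)=(\lambda_2,\mu_2,\rho_2)$ in a neighborhood of $x_0$ in $\overline\Omega$.
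\end{theorem}

\begin{proof}
By Proposition~\ref{prop:jets}, $\G$ is also strictly convex for $g_2$ at $x_0$, and the extended media can be taken equal outside $\Omega$ near $x_0$. Let $\fol$ be a defining function of $\G$ which is positive outside $\Omega$. It satisfies \eqref{convex}.

Fix a small $t_0$ and let $\zeta$ be close to $\cC$. The function $\fol\circ\gamma_\zeta$ is strictly convex on $[-t_0,t_0]$. Apart from the nowhere dense set of $\zeta$ for which its minimum is zero, the segment either misses $\overline\Omega$ or contains exactly one chord. In the first case $\zeta$ is transparent, with $u_1=u_2$.

In the second case, this chord and the $g_2$-chord with the same initial data have lengths which tend to zero as $\zeta$ approaches $\cC$. Their shear companions make an angle with $\G$ which is bounded below, because $\csh<\cp$. So they stay in $\Omega$ for a fixed positive time, and \eqref{cross} holds. By Lemma~\ref{lem:compare} and propagation of singularities outside $\Omega$, $\zeta$ is transparent. Now apply Theorem~\ref{thm:p}.
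\end{proof}

\begin{theorem}\label{thm:global}
Consider two solids in the same fluid, with closures disjoint from $\cO$. Let the first one satisfy Assumption~\ref{as}. Suppose that at least one of the following holds:
\begin{enumerate}
\item[(a)] every chord of the first solid is length minimizing, as is the case when $g_1$ is simple;
\item[(b)] every chord of each of the two solids is unmasked.
\end{enumerate}
If $\cA_1=\cA_2$, then $\Omega_1=\Omega_2$ and $(\lambda_1,\mu_1,\rho_1)=(\lambda_2,\mu_2,\rho_2)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:shape}, $\Omega_1=\Omega_2=:\Omega$ and $\cN_1=\cN_2$. The rest of the proof uses only this. By Theorem~\ref{thm:local}, $\Sigma=\supp(\bc_1-\bc_2)$ is a compact subset of $\Omega$. Suppose that it is not empty.

Let $\fol$ be the function from Assumption~\ref{as}, normalized so that $\max_\Sigma\fol=0$, and let the maximum be attained at $x_0$. If $d\fol(x_0)=0$, then $x_0$ is a strict local minimum of $\fol$, and so an isolated point of $\Sigma$. The support of a continuous function has no such points. Thus \eqref{convex} holds, and the media agree on $\{\fol\ge0\}$.

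For $\zeta\in\cC$ we have $\fol(\gamma_\zeta(t))\ge c_0t^2$, with $c_0>0$, as long as $\gamma_\zeta$ stays in $\overline\Omega$. Hence $\gamma_\zeta$ reaches $\G$ in both directions, transversally by strict convexity. It defines a chord, from $x$ to $y$ say, of length $T$. The two speeds agree to infinite order along it, so it is a chord of both solids.

This chord is unmasked for both solids. In case (b) that is assumed. In case (a) we have $T=d_1(x,y)$, and it suffices to show that $d_2(x,y)\ge d_1(x,y)$. Since $\G$ is strictly convex for $g_2$, a shortest $g_2$-path from $x$ to $y$ is a chord, and it is unmasked. By Lemma~\ref{lem:arrival}, there is $f$, singular only at $(0,x)$, such that $\cN_2f$ is singular at $(d_2(x,y),y)$. By finite speed of propagation, $\cN_1f$ is smooth where $t<d_1(x,\cdot)$. The inequality follows.

Fix a small $t_0$. Chords and their companions depend continuously on their initial data, and $\cC$ is compact. So for all $\zeta$ in a neighborhood of $\cC$, condition \eqref{cross} holds for the $g_1$-chord through $\zeta$ and the $g_2$-chord with the same initial data on $\G$. Lemma~\ref{lem:compare} gives p waves which agree, modulo $C^\infty$, just before entering $\Omega$ and just after leaving it. If the neighborhood is small, the $g_1$-chord meets $\Sigma$ only for $|t|<t_0/2$. The agreement therefore propagates inward from both ends to $t=\pm t_0$, and $\zeta$ is transparent. By Theorem~\ref{thm:p}, $x_0\notin\Sigma$, which is a contradiction.
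\end{proof}

Finally, we replace the wall $\p M$ by a mantle. Let $M\Subset M_0$, where $M_0$ is a bounded smooth domain. Let $M_0\setminus\overline M$ be filled by a known isotropic solid with smooth positive coefficients, and impose \eqref{slip} on $\p M$ in place of \eqref{wall}. The \emph{surface response} on a nonempty open set $\G_*\subset\p M_0$ takes a traction in $C_c^\infty(\R_+\times\G_*;\R^3)$ to the displacement on $\R_+\times\G_*$.

\begin{corollary}\label{cor:earth}
Consider two inner cores which satisfy the geometric hypotheses of Theorem~\ref{thm:global} and are surrounded by the same fluid and mantle. If the surface responses on $\G_*$ agree, then the cores have the same shape, Lam\'e parameters and density.
\end{corollary}

\begin{proof}
Take Laplace transforms. Let $\cO$ be a ball in a fluid collar of $\p M$ which avoids both cores. Suppose that solutions of the two systems have the same Cauchy data on $\G_*$ and the same source in $\cO$. They agree in the mantle, by unique continuation for the Lam\'e system with smooth coefficients \cite{DR}. By \eqref{slip}, their potentials have the same Cauchy data on $\p M$, and so they agree in the collar.

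Thus a traction on $\G_*$ produces the same potential in $\cO$ for both cores. The transformed system is symmetric after a change of sign in the fluid equation. By reciprocity, a source in $\cO$ produces the same displacement on $\G_*$, where the traction is zero. By the first paragraph, it also produces the same potential in $\cO$.

The mantle only adds to \eqref{form} a common nonnegative term on $\p M$, of the same type as the term on $\G$. So the proof of Proposition~\ref{prop:shape} applies, and then so does that of Theorem~\ref{thm:global}.
\end{proof}

\begin{remark}
Assumption~\ref{as} and (a) hold if $\Omega$ is simply connected, $\G$ is strictly convex for $g$, and $g$ has nonpositive curvature. In the reference model PREM \cite{DA}, the inner core is a ball with $\cp=a-b|x|^2$ and $a,b>0$. This metric has constant negative curvature. Thus Corollary~\ref{cor:earth} covers all smooth cores whose shape and p speed are $C^2$-close to those of that model, with no smallness or symmetry condition on $\mu$ and $\rho$.
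\end{remark}

\appendix
\section{Proofs for Section~\ref{ssec:geom}}\label{app}

The operator in the first proof, with its scaling and its Gaussian cutoff, comes from \cite{UV,V}. We give the details because we need weights which depend on the base point, and the gain from their vanishing at $t=0$.

\begin{proof}[Proof of Lemma~\ref{lem:ray}]
Use coordinates $x=(x',z)$ in $\cU$. Put $h=\omega^{-1/2}$ and $S=\diag(h,h,h^2)$. For $\theta\in\mathbb S^1$, let
\[
\alpha=\alpha(x,\theta)=\tfrac12\Hess_{g_1}z\,\big((\theta,0),(\theta,0)\big)>0 .
\]
Let $\zeta$ denote the unit covector of the geodesic leaving $x$ in the direction $(\theta,hl)$. Choose cutoffs $\chi$ and $\chi_0$, equal to $1$ near $x_0$ and near $0$, such that $\zeta$ stays in a compact subset of $\cV$ when $\chi(x)\chi_0(hl)\ne0$. For a function $\Psi$ on $\cV$, set
\[
\mathcal R\Psi(x)=h^{-1}e^{\omega z}\chi(x)\int_{\mathbb S^1}\int_\R\chi_0(hl)\,e^{-l^2/(2\alpha)}\,\Psi(\zeta)\,\frac{dl\,d\theta}{|(\theta,hl)|_{g_1}} .
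\]

Let $f$ be admissible, and let $\tilde f=e^{\omega z}f$, extended by zero outside $\cU$. In $I_af$ we may insert a cutoff $\chi_1\in C_c^\infty((-t_0,t_0))$ which equals $1$ for $|t|\le t_0/2$. Substitute $t=hs|(\theta,hl)|_{g_1}$, put $v=(s\theta,sl)$, and define $Z$ by $\exp_x(Sv)=x+SZ$. Then
\begin{multline}\label{RI}
\mathcal RI_af(x)=\chi(x)\iiint\chi_0(hl)\chi_1(t)\,a(\zeta,t)\\
\times e^{-l^2/(2\alpha)-Z_3}\,\tilde f(x+SZ)\,ds\,dl\,d\theta .
\end{multline}
By Taylor's formula,
\[
Z'=s\theta+O(hs^2),\qquad Z_3=sl+\alpha s^2+O\big(h(|s|+|l|)s^2\big).
\]
The quadratic form $l^2/(2\alpha)+sl+\alpha s^2$ is positive definite. So if $t_0$ and $\supp\chi_0$ are small, the exponential in \eqref{RI} is at most $e^{-c(s^2+l^2)}$. Moreover, with $\varrho=1+|s|+|l|$, we have $c|s|\le|Z|\le C\varrho|s|$.

On each of the sets $\pm s>0$ we have $ds\,dl\,d\theta=|v'|^{-2}dv$ and $|\p_v^\gamma(s,l,\theta)|\le C\varrho|s|^{-|\gamma|}$. Inverting the exponential map gives
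\[
v=Z+S^{-1}\Xi(x,SZ)[SZ,SZ],
\]
where $\Xi$ is a smooth family of bilinear maps. Since $SZ=h(Z',hZ_3)$, the difference $v-Z$ is smooth in $(x,h,Z)$ down to $h=0$. It vanishes to second order at $Z=0$, and its derivatives are polynomially bounded in $Z$.

Change variables to $Z$, and absorb all powers of $\varrho$ in the Gaussian. Then \eqref{RI} becomes $\int K_a(x,h,Z)\tilde f(x+SZ)\,dZ$, where
\[
|\p_{x,h}^\beta\p_Z^\gamma K_a|\le C_{\beta\gamma N}|Z|^{-2-|\gamma|}\langle Z\rangle^{-N}\qquad\text{for all }\beta,\gamma,N .
\]
By a dyadic decomposition, $k_a(x,h,\xi)=\int K_ae^{iZ\cdot\xi}dZ$ and its derivatives in $x$ and $h$ are bounded in the symbol class of order $-1$. We have $\mathcal RI_af=k_a(x,h,SD)\tilde f$. After the dilation $x=S\tilde x$, this is an ordinary pseudodifferential operator, and the $\tilde x$-derivatives of its symbol are $O(h)$. A factor $t^k$ in the weight contributes $h^k$ times a factor which preserves the kernel bounds. Therefore
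\begin{equation}\label{upper}
\|\langle SD\rangle\mathcal RI_{t^ka}f\|_{L^2}\le Ch^k\|f\|_0 .
\end{equation}

For $a=1$ and $h=0$, Gaussian integration in $l$ and then in $s$ gives
\begin{align*}
k_1(x,0,\xi)&=\chi(x)\iiint e^{-l^2/(2\alpha)-(1-i\xi_3)(sl+\alpha s^2)+is\theta\cdot\xi'}dl\,ds\,d\theta\\
&=\frac{2\pi\chi(x)}{\langle\xi_3\rangle}\int_{\mathbb S^1}\exp\Big(-\frac{(\theta\cdot\xi')^2}{2\alpha\langle\xi_3\rangle^2}\Big)d\theta\ \ge\ c\,\chi(x)\langle\xi\rangle^{-1}.
\end{align*}
Let $\tilde\chi$ equal $1$ near $x_0$ and be supported where $\chi=1$. Compose $k_1(x,h,SD)$ on the left with the operator of symbol $\tilde\chi(x)/k_1(x,0,\xi)$, which has order $1$. The result is $\tilde\chi+O(h)$ on $L^2$. By \eqref{support}, there is $\delta>0$ such that $z\le-\delta$ on the support of $(1-\tilde\chi)f$, for every admissible $f$. So for small $h$,
\begin{equation}\label{lower}
\|f\|_0\le C\|\langle SD\rangle\mathcal RI_1f\|_{L^2}+Ce^{-\delta\omega}\|f\|_{L^2(\cU)} .
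\end{equation}

Finally, multiply the relation in the lemma by $a(\zeta,0)^{-1}$. It takes the form $I_1f=I_{t\tilde a}f+\sum_jI_{t^{k_j}\tilde a_j}f_j$. Apply \eqref{lower} and \eqref{upper}, and absorb the term $Ch\|f\|_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ucp}]
Let $K$ be large. Put $\varphi(z)=z+Kz^2/2$ and $\beta_0=1/(4K)$. Below, $c$ and $C$ do not depend on $K$, while $C_K$ and the lower bound for $\omega$ may.

Let $\tilde Y=\vartheta(z)Y$, where $\vartheta=1$ for $z\ge-\beta_0$ and $\vartheta=0$ for $z\le-2\beta_0$. For large $K$ we have $\beta_0<\delta$, and $\tilde Y\in C_c^\infty(\cU)$ by \eqref{support}. On its support, $1/2\le1+Kz\le1$. The function $\tilde Y$ satisfies \eqref{key}, with the last term replaced by $C_Ke^{-\beta_0\omega}$.

We first pass from the linear weight to the convex one. Completing the square shows that, for $-2\beta_0\le z\le0$ and large $\omega$,
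\[
\tfrac12e^{2\omega\varphi(z)}\le\frac1{\sqrt{\pi K\omega}}\int_{\omega/4}^{2\omega}e^{2sz}e^{-(s-\omega)^2/(K\omega)}ds\le e^{2\omega\varphi(z)} .
\]
Square the inequality for $\tilde Y$ with parameter $s$ in place of $\omega$, and integrate it against this Gaussian. With $L^2$ norms from now on, we get
\begin{equation}\label{convexified}
\|e^{\omega\varphi}\Delta^2\tilde Y\|\le C\sum_{|\beta|\le4}\omega^{3-|\beta|}\|e^{\omega\varphi}\p^\beta\tilde Y\|+C_Ke^{\omega\varphi(-\beta_0)} .
\end{equation}

Next we recall the usual Carleman estimate for $\Delta$, keeping track of $K$. Let $\hbar=1/\omega$, and write $-\hbar^2e^{\omega\varphi}\Delta e^{-\omega\varphi}=A+iB$ with $A$ and $B$ symmetric. Their semiclassical symbols are $a=|\xi|^2-|\nabla\varphi|^2$ and $b=2\xi\cdot\nabla\varphi$. The Euclidean Hessian of $\varphi$ is $\varphi''=(1+Kz)z''+K\nabla z\otimes\nabla z$. So over $\supp\tilde Y$, on the set $a=b=0$ and for large $K$,
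\[
\{a,b\}=4\varphi''(\xi,\xi)+4\varphi''(\nabla\varphi,\nabla\varphi)\ge cK .
\]
Hence $C_K(a^2+b^2)+\{a,b\}\ge cK\langle\xi\rangle^4$ for all $\xi$, with a smaller $c$. Combine G\aa rding's inequality with the identity
\[
\|(A+iB)v\|^2=\|Av\|^2+\|Bv\|^2+(i[A,B]v,v).
\]
For smooth $f$ supported in $\supp\tilde Y$ and large $\omega$, this yields
\[
\sqrt{K/\omega}\sum_{|\beta|\le2}\omega^{2-|\beta|}\|e^{\omega\varphi}\p^\beta f\|\le C\|e^{\omega\varphi}\Delta f\| .
\]
Apply it to $\p^\beta\tilde Y$ with $|\beta|\le2$, and then to $\Delta\tilde Y$. We obtain
\[
K\sum_{|\beta|\le4}\omega^{3-|\beta|}\|e^{\omega\varphi}\p^\beta\tilde Y\|\le C\|e^{\omega\varphi}\Delta^2\tilde Y\| .
\]
Fix $K$ so large that the sum in \eqref{convexified} can be absorbed. Then $\|e^{\omega\varphi}\tilde Y\|\le C_Ke^{\omega\varphi(-\beta_0)}$ for all large $\omega$. Since $\varphi$ is increasing on $[-2\beta_0,0]$, it follows that $Y=0$ where $z>-\beta_0$.
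\end{proof}

\begin{thebibliography}{99}

\bibitem{B} S. Bhattacharyya, \emph{Local uniqueness of the density from partial boundary data for isotropic elastodynamics}, Inverse Problems 34 (2018).

\bibitem{BHKU} S. Bhattacharyya, M. V. de Hoop, V. Katsnelson and G. Uhlmann, \emph{Recovery of piecewise smooth density and Lam\'e parameters from high-frequency exterior Cauchy data}, arXiv:2203.08735.

\bibitem{CHKU} P. Caday, M. V. de Hoop, V. Katsnelson and G. Uhlmann, \emph{Recovery of discontinuous Lam\'e parameters from local dynamic boundary data}, arXiv:1903.05553.

\bibitem{DR} B. Dehman and L. Robbiano, \emph{La propri\'et\'e du prolongement unique pour un syst\`eme elliptique. Le syst\`eme de Lam\'e}, J. Math. Pures Appl. 72 (1993).

\bibitem{D} N. Dencker, \emph{On the propagation of polarization sets for systems of real principal type}, J. Funct. Anal. 46 (1982).

\bibitem{DDDZ} H. Diao, Y. Dong, U. Durdiev and W. Zhou, \emph{Fixed-frequency and finite-time uniqueness in three-dimensional isotropic elasticity}, arXiv:2611.07642.

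\bibitem{DD} H. Diao and U. Durdiev, \emph{Unique determination of the Lam\'e parameters in three dimensions}, arXiv:2610.14741.

\bibitem{DA} A. M. Dziewonski and D. L. Anderson, \emph{Preliminary reference Earth model}, Phys. Earth Planet. Inter. 25 (1981).

\bibitem{ES} N. Eptaminitakis and P. Stefanov, \emph{The solid-fluid transmission problem}, arXiv:2111.03218.

\bibitem{HNZ} M. V. de Hoop, G. Nakamura and J. Zhai, \emph{Reconstruction of Lam\'e moduli and density at the boundary enabling directional elastic wavefield decomposition}, SIAM J. Appl. Math. 77 (2017).

\bibitem{H} L. H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.

\bibitem{I} V. Isakov, \emph{On uniqueness of recovery of a discontinuous conductivity coefficient}, Comm. Pure Appl. Math. 41 (1988).

\bibitem{MS} P. Monk and V. Selgas, \emph{An inverse fluid-solid interaction problem}, Inverse Probl. Imaging 3 (2009).

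\bibitem{NSST} D. Natroshvili, G. Sadunishvili, I. Sigua and Z. Tediashvili, \emph{Fluid-solid interaction: acoustic scattering by an elastic obstacle with Lipschitz boundary}, Mem. Differential Equations Math. Phys. 35 (2005).

\bibitem{OAI} OpenAI, \emph{Global uniqueness for the smooth isotropic elasticity inverse problem}, preprint, 2026, github.com/openai/math.

\bibitem{P} M. H. Protter, \emph{Unique continuation for elliptic equations}, Trans. Amer. Math. Soc. 95 (1960).

\bibitem{R1} L. Rachele, \emph{Boundary determination for an inverse problem in elastodynamics}, Comm. Partial Differential Equations 25 (2000).

\bibitem{R2} L. Rachele, \emph{An inverse problem in elastodynamics: uniqueness of the wave speeds in the interior}, J. Differential Equations 162 (2000).

\bibitem{R3} L. Rachele, \emph{Uniqueness of the density in an inverse problem for isotropic elastodynamics}, Trans. Amer. Math. Soc. 355 (2003).

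\bibitem{SU} P. Stefanov and G. Uhlmann, \emph{Rigidity for metrics with the same lengths of geodesics}, Math. Res. Lett. 5 (1998).

\bibitem{SUV16} P. Stefanov, G. Uhlmann and A. Vasy, \emph{Boundary rigidity with partial data}, J. Amer. Math. Soc. 29 (2016).

\bibitem{SUV18} P. Stefanov, G. Uhlmann and A. Vasy, \emph{Local recovery of the compressional and shear speeds from the hyperbolic DN map}, Inverse Problems 34 (2018).

\bibitem{SUV21} P. Stefanov, G. Uhlmann and A. Vasy, \emph{The transmission problem in linear isotropic elasticity}, Pure Appl. Anal. 3 (2021).

\bibitem{T} M. E. Taylor, \emph{Reflection of singularities of solutions to systems of differential equations}, Comm. Pure Appl. Math. 28 (1975).

\bibitem{UV} G. Uhlmann and A. Vasy, \emph{The inverse problem for the local geodesic ray transform}, Invent. Math. 205 (2016).

\bibitem{V} A. Vasy, \emph{A semiclassical approach to geometric X-ray transforms in the presence of convexity}, arXiv:2012.14307.

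\bibitem{WA} R.-S. Wu and K. Aki, \emph{Scattering characteristics of elastic waves by an elastic heterogeneity}, Geophysics 50 (1985).

\bibitem{Z} J. Zhai, \emph{Determination of the density in the linear elastic wave equation}, arXiv:2503.12825.

\end{thebibliography}
\end{document}
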